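\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\Var{{\rm Var}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}

\begin{document}

\title[Optimal bounds for sections by cones]{Optimal bounds for the volume of sections of a convex body by cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52A20, 52A40}
\keywords{Convex body, section, cone, centroid, localization, isotropic position}

\maketitle

\begin{abstract}
Let $K\subset\R^n$ be a convex body with centroid at the origin, $F$ a subspace and $C\subset F^\bot$ a cone. We find, in all dimensions, the best constant in the comparison of the volumes of $K\cap(F+C)$ and $K\cap(F-C)$. For isotropic $K$ we obtain upper and lower bounds of optimal order in terms of the solid angle of $C$. This sharpens both parts of a theorem of Fradelizi, Meyer and Yaskin. We also give an application to convex intersection bodies.
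\end{abstract}

\section{Introduction}

Call a convex body $K\subset\R^n$ {\it centered} if $\int_Kx\,dx=0$, and {\it isotropic} if in addition its covariance matrix is a multiple of the identity. Gr\"unbaum \cite{G} showed that every half-space containing the origin carries at least the fraction $(n/(n+1))^n$ of the volume of a centered body. Fradelizi, Meyer and Yaskin \cite{FMY} studied what happens when the body is replaced by a section and the half-space by a cone.

Their setting is as follows. Fix integers $1\le p\le k\le n$. Let $F$ be an $(n-k)$-dimensional subspace, $G\subset F^\bot$ a $p$-dimensional subspace, and $C\subset G$ a closed cone with vertex at $0$ and with positive solid angle $\sigma(C)=|C\cap B_2^n|_p/|G\cap B_2^n|_p$. Throughout the paper,
$$m=n-k,\qquad M=m+1,\qquad d=m+p,\qquad \mu=\frac{kM}{n+1}.$$
Since $n+1=k+M$, we have $\frac12\min(k,M)\le\mu\le\min(k,M)$. Let $\Lambda=\Lambda(n,k,p)$ be the least constant such that
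$$|K\cap(F-C)|_d\le\Lambda\,|K\cap(F+C)|_d$$
for all such $F,G,C$ and all centered $K$. Let $\beta_\pm=\beta_\pm(n,k,p)$ be the least constants such that
$$\frac{\sigma(C)}{\beta_-}\le\frac{|K\cap(F+C)|_d}{|K\cap(F+G)|_d}\le\beta_+\,\sigma(C)$$
for all such $F,G,C$ and all isotropic $K$. The main theorem of \cite{FMY} gives
\begin{equation}\label{old}
\Lambda\le k^p\Big(\frac{n+1}{M}\Big)^{m}\binom dp\binom{n+1}{k+1}^{-\frac p{k+1}},
\end{equation}
which is sharp for $p=k=n$. It also bounds $\beta_\pm$ by the same expression with $k^p$ replaced by $a^{kp}$, where $a$ is an absolute constant (see also Remark 1 in Section 3).

The case $p=1$, in which $F+C$ is a half-space of $F+G$, has since been settled. Following the work of Meyer, Nazarov, Ryabogin and Yaskin \cite{MNRY} on log-concave functions, Myroshnychenko, Stephen and Zhang \cite{MSZ} proved that
\begin{equation}\label{msz}
\Lambda(n,k,1)=\Big(\frac{n+1}M\Big)^M-1.
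\end{equation}
Stephen and Yaskin \cite{SY} extended this to dual volumes, again for half-spaces. We know of no improvement of \cite{FMY} for $p\ge2$.

In this paper we determine $\Lambda(n,k,p)$ for all $n,k,p$. It is the maximum on $[0,1]$ of an explicit rational function; see Theorem \ref{main}. For instance,
$$\Lambda(n,k,2)=1+(k-1)\Big(\frac{n+1}M\Big)^M.$$
We also find the order of all three constants. Write $A\lesssim B$ if $A\le c^pB$ for an absolute constant $c$, and $A\approx B$ if $A\lesssim B\lesssim A$. Then
$$\Lambda\approx\Big(\frac{n+1}d\Big)^d\Big(p+\frac\mu p\Big)^{p-1},\qquad
\beta_-\approx\Big(\frac{n+1}d\Big)^d\Big(p+\frac\mu p\Big)^{\frac{p-1}2},$$
$$\beta_+\approx\Big(\frac{k(p+\mu)}{p^{3/2}}\Big)^{p-1}.$$
Thus \eqref{old} has the right order when $p\ge\mu$, but is too large by a factor $\approx\mu^{p+1}$ when $p\le\sqrt\mu$. In the isotropic case the factor $a^{kp}$ disappears, and for fixed $p$ the constant $\beta_+$ is only polynomial in $k$. The estimates also give the order of the smallest orthant of an isotropic body, which was asked for in \cite[Remark 3]{FMY}.

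The exact value of $\Lambda$ comes from a more general statement, Proposition \ref{needles}. It reduces every linear inequality for the function $t\mapsto|K\cap(F+t\theta)|$, with $K$ centered, to an explicit one-dimensional problem. As a further application, we show that the convex intersection body of Meyer and Reisner \cite{MR} satisfies $0.655\,I(K)\subset CI(K)$, and that the constant cannot be raised above $2/e=0.735\ldots$

Section 2 contains the reduction to one dimension and two estimates for isotropic measures. The main theorem and its corollaries are proved in Section 3. Section 4 deals with convex intersection bodies.

\section{Preliminary lemmas}

A function $f\ge0$ is {\it $1/r$-concave} if $f^{1/r}$ is concave on the convex set $\{f>0\}$. By Brunn's theorem, the volume of the sections of a convex body parallel to an $r$-dimensional subspace is $1/r$-concave. A random vector is {\it isotropic} if it has mean zero and identity covariance. If $Y$ has density $u$, its entropy is $H(Y)=-\E\log u(Y)$. In dimension zero we put $u=1$. The letters $c,c_0,c_1,\dots$ denote positive absolute constants.

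The first lemma is Ball's theorem \cite{B}; see also \cite[Theorem 2.5.5]{BGVV}. It is usually stated for integrable functions. The general case follows by restricting $\Phi$ to larger and larger balls.

\begin{lemma}\label{ball}
If $\Phi:\R^k\to\R_+$ is log-concave and positive near $0$, then $x\mapsto\big(\int_0^\infty\Phi(tx)\,dt\big)^{-1}$ is sublinear. Here $1/\infty=0$.
\end{lemma}

The second lemma is due to Borell \cite{Bor}; see also \cite{BM,FGP}.

\begin{lemma}\label{borell}
{\bf 1)} If $h$ is positive and concave on a bounded open convex set $D\subset\R^j$, then $r\mapsto(r+1)\cdots(r+j)\int_Dh^r$ is log-concave on $(0,\infty)$.

\noindent{\bf 2)} If a random variable $S\ge0$ has a log-concave density, then $r\mapsto\E S^r/\Gamma(r+1)$ is log-concave on $[0,\infty)$.
\end{lemma}

We shall use two known consequences of part 1), cf.\ \cite{BM,FLM}. If $Y$ has a $1/r$-concave density $u=h^r$ on $\R^j$, then
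\begin{equation}\label{entropy}
\Var\log u(Y)\le\frac{rj}{r+j},\qquad \sup u\le\Big(1+\frac jr\Big)^re^{-H(Y)}.
\end{equation}
Indeed, the logarithm of the function in 1) has nonpositive second derivative at $r$, so $\Var\log h(Y)\le\sum_{i=1}^j(r+i)^{-2}$. Its first derivative $\E\log h(Y)+\sum_{i=1}^j(r+i)^{-1}$ is at least its limit at infinity, which is $\log\sup h$. If $\E Y=0$, then $u(0)\ge e^{-H(Y)}$ by Jensen's inequality, and hence $\sup u\le e^ju(0)$, as in \cite{F}.

\medskip
Let $\cF$ be the class of functions $f=h^m1_D$ on $\R^k$ with $\int xf(x)\,dx=0$, where $D$ is a nonempty bounded open convex set and $h$ is positive and concave on $D$. For $m=0$ we take $h=1$. The set $D$ is the projection of the centered convex set $\{(x,y)\in D\times\R^m:|y|<h(x)\}$. Every centered convex body in $\R^n$ satisfies $-K\subset nK$. Therefore $-D\subset nD$, and by concavity $h\le(n+1)h(0)$.

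The next lemma follows the extreme point approach of Fradelizi and Gu\'edon \cite{FG} to the localization lemma of Lov\'asz and Simonovits \cite{LS}. The splitting in its proof is of the kind used there. We give a full argument, because integration over a line is not a weakly continuous functional of the measure.

\begin{lemma}\label{affine}
Let $\theta\in S^{k-1}$ and let $w:\R\to\R$ be continuous. If $\int w(t)f(t\theta)\,dt>0$ for some $f\in\cF$, then the same is true for some $f=h^m1_D\in\cF$ with $h$ affine.
\end{lemma}

\noindent{\bf Proof.}
We may assume $m\ge1$. We may also assume $w(0)\le0$, since otherwise the indicator of a small ball will do. Let $\cF'$ consist of the members of $\cF$ for which $D\cap\R\theta$ lies in a fixed bounded segment, chosen so that $\cF'$ contains the given function. Put
$$R(f)=\frac{\int w(t)f(t\theta)\,dt}{\int f(t\theta)\,dt},\qquad Q(f)=\frac{\int f^2}{f(0)\int f},\qquad R_0=\sup_{\cF'}R>0.$$
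The class $\cF'$ and the functionals $R,Q$ are invariant under multiplication by positive constants and under invertible linear maps fixing $\theta$.

Let $f_i=h_i^m1_{D_i}\in\cF'$ with $R(f_i)\to R_0$. As $w(0)<R_0$, the lengths of the segments $D_i\cap\R\theta$ are bounded away from zero. Apply John's theorem to $D_i\cap(-D_i)$. By invariance we may assume that $h_i(0)=1$ and
$$r_iB_2^k\subset\overline{D_i}\subset n\sqrt k\,r_iB_2^k.$$
The numbers $r_i$ are then bounded away from $0$ and $\infty$, and $h_i\le n+1$. Along a subsequence, $\overline{D_i}$ converges to a convex body with $0$ in its interior $D$, and $h_i$ converges locally uniformly on $D$. The line $\R\theta$ meets $\partial D$ in only two points. By dominated convergence, the limit function belongs to $\cF'$, and $R$ and $Q$ pass to the limit. It follows that $R_0$ is attained, and that $Q$ attains its maximum on the set of maximizers of $R$. Let $f=h^m1_D$ be a point where it does, with $h(0)=2$.

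For $\xi\in\R^k$ put $\ell_\xi(x)=1+\langle\xi,x\rangle$. The function
$$\xi\mapsto\int_D\int_0^{(\ell_\xi(x))_+}\min(h(x),s)^m\,ds\,dx$$
is continuously differentiable. It tends to infinity with $|\xi|$, because $h\ge1$ near $0$. At a point of minimum its gradient vanishes. So, for the corresponding $\ell=\ell_\xi$, the function $g_1=\min(h,\ell_+)^m1_D$ satisfies $\int xg_1=0$. The function
$$g_2=f-g_1=(h^m-\ell_+^m)_+1_D$$
then satisfies $\int xg_2=0$ as well. Both functions are positive at $0$, and $g_1$ is clearly $1/m$-concave. So is $g_2$, since the set
$$\{(x,r)\in D\times(0,\infty):(r^m+\ell_+(x)^m)^{1/m}\le h(x)\}$$
is convex. Hence $g_1,g_2\in\cF'$.

The number $R(f)$ is an average of $R(g_1)$ and $R(g_2)$ with positive weights, so $g_1$ and $g_2$ both maximize $R$. Consequently $Q(g_1),Q(g_2)\le Q(f)$. By the Cauchy--Schwarz inequality,
$$\frac{f^2}{f(0)}\le\frac{g_1^2}{g_1(0)}+\frac{g_2^2}{g_2(0)},$$
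with equality only where $g_1/g_1(0)=f/f(0)$. The integral of the left side is $Q(f)\int f$, and that of the right side is at most $Q(f)\int f$. So equality holds throughout $D$, that is, $\min(h,\ell_+)=h/2$. This forces $h=2\ell$.
\qed

\medskip
It remains to see which chords through the centroid an affine $h$ allows.

\begin{lemma}\label{chord}
Let $f=\ell^m1_D\in\cF$ with $\ell$ affine, and let $D\cap\R\theta=\{t\theta:-a<t<b\}$. Then
$$\int_{-a}^bt\,(t+a)^{k-1}\ell(t\theta)^m\,dt\ge0.$$
\end{lemma}

\noindent{\bf Proof.}
Fix $0<a'<a$ and put $v=-a'\theta$. Let $\|\cdot\|$ be the Minkowski functional of $D-v$. Write $\ell(v+x)=\ell(v)(1-q(x))$ with $q$ linear. Since $\ell>0$ on $D$, we have $q\le\|\cdot\|$. For $x\ne0$ put $\rho=1/\|x\|$, $q=q(x)$ and
$$Z_i(x)=\int_0^\rho s^i(1-sq)^m\,ds,\qquad N(x)=\frac{Z_{k-1}(x)}{Z_k(x)},\qquad N(0)=0.$$
We claim that $N$ is sublinear. Integrating the derivative of $s^k(1-sq)^M$ gives
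$$kZ_{k-1}-(n+1)qZ_k=\rho^k(1-\rho q)^M.$$
If $\rho q<1$, the substitution $s=\rho-(1-\rho q)t$ gives
$$Z_k=\rho^k(1-\rho q)^M\int_0^\infty\Phi(tx)\,dt,\qquad\Phi(x)=\big(1+q(x)-\|x\|\big)_+^k\big(1+q(x)\big)_+^m.$$
Therefore
$$kN(x)=(n+1)q(x)+\Big(\int_0^\infty\Phi(tx)\,dt\Big)^{-1}.$$
This also holds if $\rho q=1$, since the last integral is then infinite. The function $\Phi$ is log-concave, so the claim follows from Lemma \ref{ball}.

In polar coordinates about $v$, the identity $\int(x-v)f(x)\,dx=-v\int f$ reads
$$\int_{S^{k-1}}xZ_k(x)\,dx=a'\theta\int_{S^{k-1}}Z_{k-1}(x)\,dx.$$
Apply $N$ to both sides. By sublinearity the left side becomes at most $\int NZ_k=\int Z_{k-1}$. Thus $a'N(\theta)\le1$, which means that $\int_{-a'}^bt(t+a')^{k-1}\ell(t\theta)^m\,dt\ge0$. Now let $a'\to a$.
\qed

\medskip
By a {\it needle} we mean a triple $(a,b,\ell)$, where $a,b>0$ and $\ell$ is an affine function on $\R$ that is positive on $(-a,b)$. It is {\it admissible} if
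\begin{equation}\label{adm}
\int_{-a}^bt\,(b-t)^{k-1}\ell(t)^m\,dt\le0\le\int_{-a}^bt\,(t+a)^{k-1}\ell(t)^m\,dt.
\end{equation}

\begin{proposition}\label{needles}
For a lower semicontinuous function $w:\R\to\R$, the following are equivalent.

\noindent{\rm(i)} $\int w(t)\,|K\cap(F+t\theta)|_m\,dt\le0$ for every centered convex body $K\subset\R^n$, every $m$-dimensional subspace $F$ and every unit vector $\theta\in F^\bot$.

\noindent{\rm(ii)} $\int_{-a}^bw(t)\ell(t)^m\,dt\le0$ for every admissible needle.
\end{proposition}

\noindent{\bf Proof.}
Suppose (i) fails. By monotone convergence it fails for a continuous minorant of $w$. The function $x\mapsto|K\cap(F+x)|_m$ on $F^\bot$ agrees with a member of $\cF$ off the boundary of its support. Apply Lemma \ref{affine}, and then Lemma \ref{chord} for both $\theta$ and $-\theta$. This produces an admissible needle violating (ii).

Conversely, let a needle be admissible. By the intermediate value theorem, some convex combination $\varphi(t)$ of $b-t$ and $t+a$ satisfies $\int_{-a}^bt\varphi^{k-1}\ell^m=0$. Then
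\begin{equation}\label{body}
K=\{(t,x,y)\in[-a,b]\times\R^{k-1}\times\R^m:\ |x|\le\varphi(t),\ |y|\le\ell(t)\}
\end{equation}
is a centered convex body. If $F=\R^m$ and $\theta$ is the direction of the $t$-axis, then $|K\cap(F+t\theta)|_m$ is proportional to $\ell^m1_{[-a,b]}$. So (i) implies (ii).
\qed

\medskip
We turn to isotropic measures. By Borell's lemma (see \cite[Section 2.4]{BGVV}), there is $c_0>0$ such that $\E Z_+\ge c_0$ for every isotropic log-concave random variable $Z$.

\begin{lemma}\label{near}
Let $X$ be an isotropic log-concave vector in $\R^k$, and let $V:\R^k\to(-\infty,\infty]$ be convex with $\E V(X)^2<\infty$. Then
$$V(x)\le\E V(X)+\frac{|x|}{c_0}\sqrt{\Var\,V(X)}\qquad\text{for }|x|\le c_0.$$
\end{lemma}

\noindent{\bf Proof.}
The choice of $c_0$ implies that $c_0B_2^k$ lies in the interior of the support of $X$. So $V$ has a subgradient $\xi$ at $x$, and we may assume $\xi\ne0$. Put $Z=\langle\xi,X\rangle/|\xi|$ and
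$$\varphi=1+\frac{|x|}{c_0}\big(1_{\{Z>0\}}-\Pr(Z>0)\big).$$
Then $\varphi\ge0$, $\E\varphi=1$ and $\E\varphi Z\ge|x|$. Hence
$$\E\,\varphi V(X)\ge V(x)+\E\,\varphi\langle\xi,X-x\rangle\ge V(x).$$
Since $\Var\,\varphi\le|x|^2/c_0^2$, the Cauchy--Schwarz inequality finishes the proof.
\qed

\medskip
The last proposition is needed only for the upper estimate of $\beta_+$. It uses two deep results. The first is the thin-shell theorem of Klartag and Lehec \cite[Theorem 1.1]{KL}, with another proof by Chen and Klartag \cite{CK}: every isotropic log-concave vector $\eta$ in $\R^q$ satisfies $\Var|\eta|^2\le c_1^2q$. The second is the Bourgain--Milman inequality \cite{BoM}: $|A|\,|A^\circ|\ge(c_2/q)^q$ for every convex body $A\subset\R^q$ with $0$ in its interior. The argument is the one by which Eldan and Klartag \cite{EK} deduced slicing from thin-shell bounds. Here it is applied to the restriction of the Cram\'er transform to a subspace.

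\begin{proposition}\label{sections}
Let $u$ be the $1/r$-concave density of an isotropic vector $Y$ in $\R^j$, $r>0$, and let $W$ be a subspace of dimension $q\ge1$. Then
$$\int_Wu\ge u(0)\Big(\frac{cq}{q+\min(r,j)}\Big)^q.$$
\end{proposition}

\noindent{\bf Proof.}
Let $D$ be the interior of the support of $u$, which is bounded. Let $\cL(\xi)=\log\E e^{\langle\xi,Y\rangle}$, and let $\cL^*$ be its Legendre transform. We recall some standard facts, see \cite{EK}. The map $\nabla\cL$ is a diffeomorphism of $\R^j$ onto $D$. For $x=\nabla\cL(\xi)$, let $Y_x$ have the log-concave density $u_x=ue^{\langle\xi,\cdot\rangle-\cL(\xi)}$ and covariance $\Sigma_x$. Then
$$\E Y_x=x,\qquad\cL^*(x)=\int u_x\log\frac{u_x}u,\qquad\nabla^2\cL^*(x)=\Sigma_x^{-1}.$$
Moreover $\cL^*$ tends to infinity at $\partial D$.

Let $\Psi$ be the restriction of $\cL^*$ to $D\cap W$. Then $\Psi(0)=0$, $\nabla\Psi(0)=0$, $\nabla^2\Psi(0)={\rm Id}$, and $\nabla\Psi$ is a diffeomorphism onto $W$. We first show that the convex body $A=\{\Psi\le q\}\subset W$ has volume at least $c_3^q$.

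Fix $x\in D\cap W$ and $e\in W$. Put $\bar Y=Y_x-x$, and choose a basis $e_1,\dots,e_q$ of $W$ that is orthonormal for $\Sigma_x^{-1}$. The vector $\eta=(\langle\bar Y,\Sigma_x^{-1}e_i\rangle)_{i\le q}$ is isotropic and log-concave. Since $\partial_e\Sigma_x=\E\,\langle\bar Y,\Sigma_x^{-1}e\rangle\,\bar Y\otimes\bar Y$, we have
$$\partial_e\log\det\nabla^2\Psi(x)=-\E\,\langle\bar Y,\Sigma_x^{-1}e\rangle\,|\eta|^2.$$
The first factor has mean zero and variance $\langle\nabla^2\Psi(x)e,e\rangle$. So the thin-shell theorem gives
\begin{equation}\label{logdet}
|\partial_e\log\det\nabla^2\Psi(x)|\le c_1\sqrt q\,\langle\nabla^2\Psi(x)e,e\rangle^{1/2}.
\end{equation}

Let $\xi$ lie in the interior of $qA^\circ$, the polar being taken in $W$. Put $x(s)=(\nabla\Psi)^{-1}(s\xi)$ and $x=x(1)$. By convexity, $\Psi(x)\le\langle\xi,x\rangle$. If $\Psi(x)>q$, then $y=qx/\Psi(x)$ lies in $A$ and $\langle\xi,y\rangle\ge q$, which is impossible. Thus $x\in A$ and $\langle\xi,x\rangle\le q$. Since $\nabla^2\Psi(x(s))\,x'(s)=\xi$, inequality \eqref{logdet} yields
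$$\log\det\nabla^2\Psi(x)\le c_1\sqrt q\int_0^1\langle\xi,x'(s)\rangle^{1/2}ds\le c_1\sqrt q\,\langle\xi,x\rangle^{1/2}\le c_1q.$$
The change of variables $x=(\nabla\Psi)^{-1}(\xi)$ now gives $|A|\ge e^{-c_1q}q^q|A^\circ|$. By the Bourgain--Milman inequality, $|A|\ge c_3^q$.

Next we bound $u$ from below on $A$. Write $V=-\log u$. Integrating $\sqrt{u(0)u(y)}\le u(y/2)$ gives $\int\sqrt u\le2^ju(0)^{-1/2}$. Two applications of Jensen's inequality show that, for $x\in A$,
$$\tfrac12V(x)\le\tfrac12\E V(Y_x)=\cL^*(x)+\int u_x\log\frac{\sqrt u}{u_x}\le q+\log\int\sqrt u.$$
Hence $u\ge e^{-4j}u(0)$ on $A$. Let $\lambda=q/(q+\min(r,j))$. If $j\le r$, log-concavity gives $u\ge e^{-4q}u(0)$ on $\lambda A$. If $r<j$, then $1/r$-concavity gives $u\ge(1-\lambda)^ru(0)\ge e^{-q}u(0)$ on $\lambda A$. Integration over $\lambda A$ completes the proof.
\qed

\section{Main results}

For $0\le\tau\le1$ define
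$$\ell_\tau(s)=(1-\tau)(1-s)+\tau s,\qquad s_\tau=\frac{\int_0^1s^k\ell_\tau(s)^m\,ds}{\int_0^1s^{k-1}\ell_\tau(s)^m\,ds},$$
$$\Lambda_\tau=\frac{\int_0^{s_\tau}(s_\tau-s)^{p-1}\ell_\tau(s)^m\,ds}{\int_{s_\tau}^1(s-s_\tau)^{p-1}\ell_\tau(s)^m\,ds}.$$

\begin{theorem}\label{main}
Let $1\le p\le k\le n$.

\noindent{\rm(1)} The best constant for centered bodies is $\displaystyle\Lambda=\max_{0\le\tau\le1}\Lambda_\tau$.

\noindent{\rm(2)} Its order is
$$\Lambda\approx\Big(\frac{n+1}d\Big)^d\Big(p+\frac\mu p\Big)^{p-1}.$$

\noindent{\rm(3)} The best constants for isotropic bodies satisfy
$$\beta_-\approx\Big(\frac{n+1}d\Big)^d\Big(p+\frac\mu p\Big)^{\frac{p-1}2},\qquad\beta_+\approx\Big(\frac{k(p+\mu)}{p^{3/2}}\Big)^{p-1}.$$
\end{theorem}

\noindent{\bf Proof.}
As in \cite{FMY}, let $f(x)=|K\cap(F+x)|_m$ for $x\in F^\bot$, and put
$$J(\theta)=\int_0^\infty t^{p-1}f(t\theta)\,dt.$$
Then $|K\cap(F+C)|_d$ is the integral of $J$ over the unit vectors of $C$. The function $J$ is continuous on the sphere, and $C$ may be arbitrarily narrow. Therefore
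\begin{equation}\label{sup}
\Lambda=\sup\frac{J(-\theta)}{J(\theta)},\qquad\beta_-=\sup\frac{\int_Gf}{\omega_pJ(\theta)},\qquad\beta_+=\sup\frac{\omega_pJ(\theta)}{\int_Gf}.
\end{equation}
Here $\omega_p=|S^{p-1}|\approx p^{-(p-1)/2}$, with $\omega_1=2$. The suprema are over the relevant $K,F,G$ and all unit vectors $\theta\in G$.

We shall also use
\begin{equation}\label{kd}
\frac{p+\mu}3\le\frac{kd}{n+1}=\mu+\frac{(p-1)k}{n+1}\le p+\mu.
\end{equation}
The left inequality follows from $\mu\ge k/2\ge p/2$ if $k\le M$, and from $k/(n+1)\ge\frac12$ and $\mu\ge\frac12$ otherwise.

\medskip\noindent{\bf Part (1).}
For a needle put $J_-=\int_{-a}^0|t|^{p-1}\ell^m$ and $J_+=\int_0^bt^{p-1}\ell^m$. Map $[-a,b]$ onto $[0,1]$ by an increasing affine map. Then $\ell$ becomes a multiple of some $\ell_\tau$, and $0$ goes to a point $s_*$. The right-hand inequality in \eqref{adm} says precisely that $s_*\le s_\tau$. The quotient defining $\Lambda_\tau$ increases with the base point, so $J_-/J_+\le\Lambda_\tau$.

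Apply Proposition \ref{needles} with $w(t)=|t|^{p-1}$ for $t<0$ and $w(t)=-t^{p-1}\max_\tau\Lambda_\tau$ for $t\ge0$. This gives $\Lambda\le\max_\tau\Lambda_\tau$. Conversely, take the body \eqref{body} with $a=s_\tau$, $b=1-s_\tau$, $\varphi(t)=t+a$ and $\ell(t)=\ell_\tau(t+a)$. It is centered, and $J(-\theta)/J(\theta)=\Lambda_\tau$.

\medskip\noindent{\bf Part (2).}
Put $\kappa=\frac1p+\frac p{p+\mu}$ and $\Lambda^*=\big(\frac{n+1}M\big)^M(k\kappa)^{p-1}$. Since $1\le(d/M)^M\le e^{p-1}$ and $(p+\mu)\kappa=1+p+\mu/p$, we get from \eqref{kd}
$$\Lambda^*\approx\Big(\frac{n+1}d\Big)^d\Big(\frac{kd}{n+1}\,\kappa\Big)^{p-1}\approx\Big(\frac{n+1}d\Big)^d\Big(p+\frac\mu p\Big)^{p-1}.$$
So we must show that $\Lambda\approx\Lambda^*$. If $m=0$, then $\Lambda=k^p$ and this is clear. Let $m\ge1$.

\smallskip\noindent{\it Upper bound.}
After a change of variable, $\Lambda_\tau=J_-/J_+$ for a needle with $a=1$ and $\ell(t)=1-qt$, where $-1\le q\le1/b$. Moreover, the random variable $T$ with density proportional to $\varphi(t)=(1+t)^{k-1}(1-qt)^m$ on $[-1,b]$ has mean zero. Put $\delta=k-Mq$ and $\psi(t)=(1+t)^k(1-qt)^M$. Then
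$$\psi'(t)=(\delta-(n+1)qt)\,\varphi(t).$$
From $\int\psi'=\psi(b)\ge0$ we get $\delta\ge0$. From $\int(b-t)\psi'=\int\psi$ we get
\begin{equation}\label{stein}
1=b\delta+(n+2)q\,\E T^2.
\end{equation}
Part 2) of Lemma \ref{borell}, applied to $b-T$, gives $\E T^2\le b^2$.

Suppose first that $q\ge0$, so that $0\le\delta\le k$. Then $(n+2)q\le2k^2/\mu$, and \eqref{stein} gives $1/b\le\delta+2k/\sqrt\mu$. Let $t_0=\min(b/2,p/(2k))$. On $[0,t_0]$ we have $(1-qt)^m\ge e^{-2mqt}\ge e^{-p}$. Thus $J_+\gtrsim t_0^p$. Distinguishing the cases $\mu\le p$ and $\mu\ge p$, one checks that $1/\sqrt\mu\le3\kappa$. Hence
$$1/J_+\lesssim(\delta+k\kappa)^p.$$
Next, since $1+q=\frac{n+1}M\big(1-\frac\delta{n+1}\big)$ and $m\ge M/2$, we have
$$(1+q)^M\le\Big(\frac{n+1}M\Big)^Me^{-\delta\mu/k},\qquad(1+q)^m\le\frac\mu k\Big(\frac{n+1}M\Big)^Me^{-\delta\mu/(2k)}.$$
If $\delta\le k/2$, we use $J_-\le(1+q)^M/(Mq)$ and $Mq\ge k/2$. If $\delta\ge k/2$, we use $J_-\le(1+q)^m$ and $\mu e^{-\mu/8}\le3$. In both cases
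$$J_-\le\frac3k\Big(\frac{n+1}M\Big)^Me^{-\delta\mu/(4k)}.$$
Finally, $\delta e^{-\delta\mu/(4kp)}\le k\min(1,4p/\mu)\le8k\kappa$ and $\kappa\le2$. Therefore $J_-/J_+\lesssim\Lambda^*$. The choice $q=0$ gives $J_-/J_+=k^p$, so in particular $k^p\lesssim\Lambda^*$.

If $q<0$, then \eqref{stein} gives $1/b\le\delta\le k+2m|q|$. Also $pJ_+\ge b^p$ and $pJ_-\le\min(1,p!\,(m|q|)^{-p})$. Hence $J_-/J_+\le(3k)^p\lesssim\Lambda^*$.

\smallskip\noindent{\it Lower bound.}
Consider the regular simplex
\begin{equation}\label{simplex}
K=\Big\{x\in\R^{n+1}:\ \sum x_i=0,\ x_i\ge-1\text{ for all }i\Big\}
\end{equation}
in the hyperplane $\sum x_i=0$. Let $F$ consist of the vectors of this hyperplane supported on the first $M$ coordinates. Then $F^\bot$ is given by $x_1=\dots=x_M$, and
$$f(x)=f(0)(1+x_1)^m\ \text{ on }K\cap F^\bot,\qquad f(0)=\sqrt M\,M^M/M!\,.$$
We shall use the following inequality, valid for $a>0$:
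\begin{equation}\label{elem}
\int_0^at^{p-1}(1+t)^m\,dt\ge\Big(\frac a2\Big)^{p-1}\frac{(1+a)^M-1}{2M}\ge\Big(\frac a2\Big)^p\frac{(1+a)^M}{1+Ma}.
\end{equation}
The first step restricts the integral to $[a/2,a]$, and the second uses Bernoulli's inequality.

Let $\theta_1$ be the unit vector whose first $M$ coordinates are $-\sqrt\mu/M$ and whose last $k$ coordinates are $\sqrt\mu/k$. Then
\begin{equation}\label{theta1}
\frac{J(\theta_1)}{f(0)}=\Big(\frac M{\sqrt\mu}\Big)^p\int_0^1t^{p-1}(1-t)^m\,dt\le\frac{(p-1)!}{\mu^{p/2}}.
\end{equation}
Together with \eqref{elem} for $a=k/M$, this gives
$$\frac{J(-\theta_1)}{J(\theta_1)}\gtrsim\Big(\frac{n+1}M\Big)^M\Big(\frac kp\Big)^{p-1}.$$
This is $\gtrsim\Lambda^*$ if $\frac p{p+\mu}\le\frac1p$.

Otherwise $k\ge p\ge2$. Put $\lambda=p(n+1)/k=pM/\mu$ and $a=(k-1)/(M+\lambda)$. Let $x$ have its first $M$ coordinates equal to $-1$, the next one equal to $-\lambda$, and the last $k-1$ equal to $1/a$. Then $J(x)\le f(0)\lambda^{-p}$, while $J(-x)/f(0)$ is the integral in \eqref{elem}. We have
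$$1+Ma\le k,\qquad a\lambda=\frac{(k-1)p}{p+\mu},\qquad\frac{n+1}{M(1+a)}=1+\frac{k\lambda+M}{M(n+\lambda)}\le1+\frac{p+1}M.$$
Therefore
$$\Lambda\ge\frac{J(-x)}{J(x)}\gtrsim\frac1k\Big(\frac{n+1}M\Big)^M\Big(\frac{kp}{p+\mu}\Big)^p\gtrsim\Lambda^*,$$
where the last step uses $\frac p{p+\mu}\ge\frac1p$.

\medskip\noindent{\bf Part (3).}
The quotients in \eqref{sup} are invariant under dilations of $K$ and under multiplication of $f$ by a constant. So we may assume that $f$ is the density of an isotropic vector $X$ in $F^\bot$, the projection of a uniform point of $K$. Write $X=Y+T\theta$ with $Y\perp\theta$. Then $Y$ is isotropic in a space of dimension $k-1$, and its density $u$ is $1/M$-concave. By Pr\'ekopa's theorem, the function
$$U(y,t)=\int_t^\infty f(y+s\theta)\,ds$$
is log-concave. Tail functions of this kind also appear in \cite{MSZ}. For a proof of Gr\"unbaum's inequality by Jensen's inequality, which Lemma \ref{near} refines, see \cite{FLLMT}.

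\smallskip\noindent{\it Upper bound for $\beta_-$.}
Let $Z$ be the projection of $X$ onto $(F+G)^\bot$. Its density is $1/d$-concave in dimension $n-d$, and equals $\int_Gf$ at the origin. Entropy is subadditive, and for a given covariance it is maximized by the Gaussian. So $H(Y)\le H(Z)+\frac{p-1}2\log(2\pi e)$. By \eqref{entropy},
\begin{equation}\label{intG}
\int_Gf\le\Big(\frac nd\Big)^de^{-H(Z)}\lesssim\Big(\frac nd\Big)^de^{-H(Y)}.
\end{equation}
Given $Y$, the variable $U(Y,T)/u(Y)$ is uniform on $(0,1)$. Hence $-\log U(Y,T)$ is the sum of $-\log u(Y)$ and an independent standard exponential variable. Its mean is $H(Y)+1$. By \eqref{entropy}, its variance is at most $\mu+1\le3\mu$. Lemma \ref{near}, applied to $V=-\log U$ and $t=c_0\min(1,p/\sqrt\mu)$, gives $U(0,t)\ge e^{-H(Y)-1-\sqrt3p}$. Thus
$$J(\theta)\ge t^{p-1}U(0,t)\gtrsim\min(1,p/\sqrt\mu)^{p-1}e^{-H(Y)}.$$
Together with \eqref{intG} and \eqref{sup}, this yields $\beta_-\lesssim(n/d)^d\max(p,\mu/p)^{(p-1)/2}$.

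\smallskip\noindent{\it Lower bound for $\beta_-$.}
The simplex \eqref{simplex} is isotropic. Keep $F$ as before, and define $G$ by $F+G=\{x:x_{d+1}=\dots=x_{n+1}\}$. Then $\theta_1\in G$. Using $x_1,\dots,x_d$ as coordinates, we find
$$\int_Gf=|K\cap(F+G)|_d=\sqrt{\frac{n+1}{n+1-d}}\,\frac{(n+1)^d}{d!}\ge\frac{f(0)}{\sqrt\mu}\Big(\frac{n+1}d\Big)^d.$$
Here we used $n+1-d\le k$ and $d^d/d!\ge M^M/M!$. By \eqref{theta1},
$$\beta_-\gtrsim\Big(\frac{n+1}d\Big)^d\Big(\frac\mu p\Big)^{\frac{p-1}2}.$$
This suffices if $p=1$ or $\mu\ge p^2$. Otherwise, let $\theta_2\in G$ have $d$-th coordinate $-\sqrt{n/(n+1)}$ and all other coordinates $1/\sqrt{n(n+1)}$. For $t\ge0$ we have $f(t\theta_2)\le ef(0)$, and $f(t\theta_2)=0$ when $t>\sqrt2$. So $J(\theta_2)\lesssim f(0)$. Since $\sqrt\mu\le p$, it follows that $\beta_-\gtrsim(\frac{n+1}d)^dp^{(p-1)/2}$.

\smallskip\noindent{\it Upper bound for $\beta_+$.}
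For $p=1$ we have $1\le\beta_+\le2$, so let $k\ge p\ge2$. For $t>0$, log-concavity and the bound $U\le\sup u$ give
$$U\Big(\Big(1-\frac1k\Big)y,\frac tk\Big)\ge\Big(\frac{U(0,t)}{\sup u}\Big)^{1/k}U(y,0).$$
Integrate over $y$. We have $(1-1/k)^{1-k}\le e$ and $\Pr(T\ge t/k)\le k^2/t^2$, while $\Pr(T\ge0)\ge1/e$ by Gr\"unbaum's inequality. Using also $\sup u\le e^ku(0)$ and $U(0,t)\le u(0)$, we obtain
$$U(0,t)\le u(0)\min\big(1,(5k/t)^{2k}\big).$$
Therefore
$$J(\theta)=(p-1)\int_0^\infty t^{p-2}U(0,t)\,dt\le2(5k)^{p-1}u(0).$$
Now apply Proposition \ref{sections} with $W=G\cap\theta^\bot$ and $q=p-1$. Since $\min(M,k-1)\le2\mu$, it gives
$$\int_Gf=\int_Wu\gtrsim u(0)\Big(\frac p{p+\mu}\Big)^{p-1}.$$
The last two estimates and \eqref{sup} give the bound for $\beta_+$.

\smallskip\noindent{\it Lower bound for $\beta_+$.}
Again let $p\ge2$. Put $k_1=\lceil k/2\rceil$ and $k_2=\lfloor k/2\rfloor$, and consider the product of the bodies
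$$\{(s,x)\in\R\times\R^{k_1-1}:\|x\|_\infty\le s\le1\},\qquad\{(z,y)\in\R^{k_2}\times\R^m:\|z\|_\infty+|y|\le1\}.$$
By symmetry, the coordinates of a uniform point are uncorrelated. Centering them and dividing each by its standard deviation, we obtain an isotropic body $K$.

Before this rescaling, $s$ has density $k_1s^{k_1-1}$, and $\|z\|_\infty$ has density proportional to $r^{k_2-1}(1-r)^m$. Hence
$$L:=(\Var\,s)^{-1/2}\ge\frac k2,\qquad\Var\,x_i\ge\frac19,\qquad\Var\,z_i\ge\frac13\Big(\frac{k_2}{k_2+M}\Big)^2\ge\frac1{27}\Big(\frac k{n+1}\Big)^2.$$
Let $F$ be the space of the variable $y$, and put $j=\min(p-1,k_2)$. Let $G$ be spanned by the $s$-axis, $j$ of the $z$-axes and $p-1-j$ of the $x$-axes. Let $\theta$ point along the negative $s$-axis. Then $f(t\theta)=f(0)$ for $0\le t<L/2$, so $J(\theta)\gtrsim L^pf(0)$.

On the other hand, $\int_{[-1,1]^j}(1-\|z\|_\infty)^m\,dz=2^j\binom{m+j}j^{-1}\le(2p/d)^j$. By \eqref{kd},
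$$\int_Gf\lesssim Lf(0)\Big(\frac{(n+1)p}{kd}\Big)^j\lesssim Lf(0)\Big(\frac p{p+\mu}\Big)^{p-1}.$$
In the last step we used that $j<p-1$ implies $p>k/2\ge\mu/2$. The lower bound for $\beta_+$ now follows from \eqref{sup}.
\qed

\medskip
By \eqref{msz}, the maximum in part (1) is attained at $\tau=0$ when $p=1$. The same happens for two-dimensional cones.

\begin{corollary}\label{two}
For $2\le k\le n$,
$$\Lambda(n,k,2)=1+(k-1)\Big(\frac{n+1}{n-k+1}\Big)^{n-k+1}.$$
\end{corollary}

\noindent{\bf Proof.}
We have $s_0=k/(n+1)$, and direct integration shows that the right side equals $\Lambda_0$. We may assume $m\ge1$. Take an admissible needle with $\ell(t)=1-qt$. Choose $q'>0$ and then $a'>0$ so that
$$\int_0^{1/q'}t(1-q't)^m\,dt=J_+,\qquad\int_0^{a'}t(1+q't)^m\,dt=J_-.$$
Then $q'\ge q$, and so $a'\le a$. Rescaling both integrals for $J_-$ to $[0,1]$ shows that $q'a'\ge qa$.

The function $(1-q't)_+^m-\ell^m1_{[0,b]}$ is nonpositive on $[0,b]$ and nonnegative afterwards, and $(1+t/a)^{k-1}$ is increasing. Hence
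$$\int_0^{1/q'}t\Big(1+\frac t{a'}\Big)^{k-1}(1-q't)^m\,dt\ge\int_0^bt\Big(1+\frac ta\Big)^{k-1}\ell^m\,dt\ge J_-\,A(qa).$$
Here $A(x)$ is the mean of $(1-s)^{k-1}$ for the density proportional to $s(1+xs)^m$ on $[0,1]$, and the last step is \eqref{adm}. The function $A$ is nonincreasing, because the quotient of the densities for $x'>x$ increases in $s$. So the last expression is at least $J_-A(q'a')$.

Thus the needle $(a',1/q',1-q't)$ satisfies the right-hand inequality in \eqref{adm}. It has the same $J_\pm$ and corresponds to $\tau=0$. As in the proof of part (1), $J_-/J_+\le\Lambda_0$, and Proposition \ref{needles} gives $\Lambda\le\Lambda_0$.
\qed

\begin{corollary}\label{orthant}
If $K\subset\R^n$ is isotropic and $u_1,\dots,u_p$ are orthonormal, then
$$\big|\{x\in K:\langle x,u_i\rangle\ge0,\ 1\le i\le p\}\big|\ge\Big(\frac c{\sqrt p}\Big)^p|K|.$$
For all $p\le n$, the inequality fails if $c$ is replaced by $e/2$.
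\end{corollary}

\noindent{\bf Proof.}
Apply part (3) with $k=p$, so that $d=n$ and $\mu\le p$. For the second claim we adapt the example in \cite[Remark 3]{FMY}. Take $K=[-1,1]^n$ and an orthonormal basis $(u_i)$ of $\R^p$ with $\langle u_i,e_1\rangle=p^{-1/2}$ for all $i$. The part of the corresponding orthant of $\R^p$ where $x_1\le1$ is a simplex of volume $p^{p/2}/p!$. So the proportion of $K$ in the orthant is at most $p^{p/2}/(2^pp!)<(e/(2\sqrt p))^p$.
\qed

\medskip
For $p=n$, this shows that the constant $\alpha_n$ of \cite[Remark 3]{FMY} has order $n^{-1/2}$, as suggested there.

\bigskip\noindent{\bf Remarks}

\smallskip\noindent{\bf 1.}
Theorem 1 of \cite{FMY}, in the version arXiv:1604.05351, also asserts that $\beta_\pm\le n^p$. The argument given there compares radial functions on the $d$-dimensional space $F+G$, and so it yields $n^d$. The exponent cannot be $p$ in general. Indeed, the simplex \eqref{simplex} gives $\beta_-(n,k,1)\ge\frac12\big(\frac{n+1}M\big)^M$, which is exponential in $n$ for $k=\lfloor n/2\rfloor$.

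\smallskip\noindent{\bf 2.}
The maximum in part (1) need not be attained at an endpoint. Fix $p=k\ge8$ and let $n\to\infty$. Then $\Lambda_{1/2}=k^k$, whereas $\limsup\Lambda_1\le k!$ and
$$\Lambda_0\to\frac1{(k-1)!}\int_0^kt^{k-1}e^t\,dt\le e^{2k}<k^k.$$

\smallskip\noindent{\bf 3.}
Part (3) determines $\beta_\pm$ up to a factor $c^p$. For bounded $p$ this is a constant factor, uniformly in $k$ and $n$. We have not found their exact values.

\section{Application to the convex intersection body}

Let $K\subset\R^n$ be centered, $n\ge2$. Its intersection body $I(K)$ has radial function $|K\cap u^\bot|_{n-1}$. The radial function of the convex intersection body $CI(K)$ of \cite{MR} can be written as
$$r_{CI(K)}(u)=\inf_z\int_{K\cap u^\bot}\frac{dy}{(1-\langle z,y\rangle)^n},$$
where $z$ runs over the interior of the polar of $K\cap u^\bot$ in $u^\bot$; see \cite[Section 4]{FMY}. It is proved in \cite{FMY} that $c\,I(K)\subset CI(K)\subset I(K)$. Inserting \eqref{msz} into that proof gives $c=e^{-2}$. Proposition \ref{needles} gives more. Let $\gamma$ denote Euler's constant, so that $e^{\gamma-1}=0.655\ldots$

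\begin{theorem}
Every centered convex body $K\subset\R^n$, $n\ge2$, satisfies
$$e^{\gamma-1}I(K)\subset CI(K).$$
In dimension $n$, the constant cannot be larger than $2\big(\frac n{n+1}\big)^n$.
\end{theorem}

\noindent{\bf Proof.}
Fix $u$ and $z\ne0$. Put $\theta=z/|z|$, $\lambda=n|z|$ and $F=u^\bot\cap\theta^\bot$, so that $k=2$. Since $(1-x)^{-n}\ge e^{nx}$ for $x<1$, it suffices to verify condition (i) of Proposition \ref{needles} for $w(t)=e^{\gamma-1}-e^{\lambda t}$.

Take an admissible needle. Let $T$ have density proportional to $\ell^m$ on $[-a,b]$, and put $S=(T+a)/\E(T+a)$. Then $S\ge0$ is log-concave, $\E S=1$, and $\E ST\ge0$ by \eqref{adm}. Jensen's inequality with the weight $S$ gives
$$\E e^{\lambda T}=\E\,Se^{\lambda T-\log S}\ge\exp(\lambda\,\E ST-\E S\log S)\ge\exp(-\E S\log S).$$
By Lemma \ref{borell}, the function $r\mapsto\log(\E S^r/\Gamma(r+1))$ is concave. It vanishes at $0$ and at $1$, so its derivative at $1$ is nonpositive. This means that $\E S\log S\le\Gamma'(2)=1-\gamma$. Hence condition (ii) holds, and the inclusion follows.

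For the second claim, let $K$ be a centered simplex, and let $u^\bot$ be spanned by $n-1$ of its vertices $v_1,\dots,v_{n-1}$. Then $K\cap u^\bot$ is the simplex with these vertices and $v_0=-\frac12(v_1+\dots+v_{n-1})$. Choose $z\in u^\bot$ with $\langle z,v_i\rangle=-1/n$ for $1\le i\le n-1$. The projective change of variables $y\mapsto y/(1-\langle z,y\rangle)$ gives
$$\int_{K\cap u^\bot}\frac{dy}{(1-\langle z,y\rangle)^n}=\frac{|K\cap u^\bot|}{\prod_{i=0}^{n-1}(1-\langle z,v_i\rangle)}=2\Big(\frac n{n+1}\Big)^n|K\cap u^\bot|.$$
\qed

\end{document}
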